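# A short proof of duality for the adversarial total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bungert and Schmitt proved dual formulas for the adversarial total variation and characterized its subdifferential, both for continuous and for essentially bounded functions. We deduce all four results from one Hahn–Banach argument that identifies the subgradients directly. The proof needs no measurable selection, no compactness or closedness of the set of test objects, and no convex conjugation. It also extends the subdifferential theorem for continuous functions from compact to proper metric spaces, and gives a description without limits of the subgradients on $L^\infty$.

## 1. The theorem

Let $(X,d)$ be a separable metric space and let $\varepsilon>0$. Let $\rho_0,\rho_1$ be finite Borel measures on $X$, and put $\rho=\rho_0+\rho_1$. Write
$$B(x)=\{y:d(x,y)<\varepsilon\},\qquad \operatorname{grad}u(x,y)=\frac{u(y)-u(x)}{\varepsilon}.$$
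The adversarial total variation [BGM] is
$$\operatorname{TV}(u)=\frac1\varepsilon\int (Mu-u)\,d\rho_0+\frac1\varepsilon\int \big(M(-u)+u\big)\,d\rho_1 ,$$
where $Mu(x)$ is the supremum of $u$ near $x$, in one of the following two senses.

**The continuous setting.** Here $X$ is proper, $u$ is continuous, and
$$Mu(x)=\max_{K(x)}u,$$
where $K(x)$ is the closed $\varepsilon$-ball. This may mean $\{y:d(x,y)\le\varepsilon\}$ or the closure of $B(x)$. The two can differ, and we allow either convention.

A *random walk* is a family $m=(m_x)_{x\in X}$ of Borel probability measures with finite first moments, such that $x\mapsto m_x(A)$ is Borel for every Borel set $A$. Let $\mathfrak M$ be the set of random walks with $m_x(K(x))=1$ for $\rho$-a.e. $x$. For $\mathbf m=(m^0,m^1)\in\mathfrak M^2$, define the signed measures
$$\gamma_{\mathbf m}(dx,dy)=\rho_0(dx)\,m^0_x(dy)-\rho_1(dx)\,m^1_x(dy),$$
$$\operatorname{div}\gamma_{\mathbf m}(A)=\frac{\gamma_{\mathbf m}(A\times X)-\gamma_{\mathbf m}(X\times A)}{\varepsilon}.$$

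**The bounded setting.** Here $\nu$ is a $\sigma$-finite Borel measure with $\rho\ll\nu$, $u\in L^\infty(\nu)$, and
$$Mu(x)=\nu\text{-}\operatorname*{ess\,sup}_{B(x)}u .$$
Let $\mathfrak P$ be the set of $\Psi\in L^1(\rho\otimes\nu)$ such that, for $\rho$-a.e. $x$, the function $\Psi(x,\cdot)$ is a probability density with respect to $\nu$ vanishing $\nu$-a.e. outside $B(x)$. For $\mathbf\Psi=(\Psi^0,\Psi^1)\in\mathfrak P^2$, define
$$f_{\mathbf\Psi}(x,y)=\Psi^0(x,y)\frac{d\rho_0}{d\nu}(x)-\Psi^1(x,y)\frac{d\rho_1}{d\nu}(x),$$
$$\operatorname{div}f_{\mathbf\Psi}(x)=\int\frac{f_{\mathbf\Psi}(x,y)-f_{\mathbf\Psi}(y,x)}{\varepsilon}\,d\nu(y).$$

On a normed space $V$ of functions, $\partial\operatorname{TV}(u)$ is the set of $p\in V^*$ with $\operatorname{TV}(v)\ge\operatorname{TV}(u)+p(v-u)$ for all $v\in V$. As usual, $C_0(X)^*$ is the space of finite signed Radon measures, and $L^\infty(\nu)^*$ is the space of bounded finitely additive measures vanishing on $\nu$-null sets.

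**Theorem.** *In the continuous setting:*

**(a)** *For every $u\in C(X)$,*
$$\operatorname{TV}(u)=\max_{\mathbf m\in\mathfrak M^2}\int\operatorname{grad}u\,d\gamma_{\mathbf m}=\max_{\mathbf m\in\mathfrak M^2}\Big(-\int u\,d\operatorname{div}\gamma_{\mathbf m}\Big).$$

**(b)** *Let $u\in C_0(X)$ and $p\in C_0(X)^*$. Then $p\in\partial\operatorname{TV}(u)$ if and only if $p(u)=\operatorname{TV}(u)$ and $p=-\operatorname{div}\gamma_{\mathbf m}$ for some $\mathbf m\in\mathfrak M^2$.*

*In the bounded setting:*

**(c)** *For every $u\in L^\infty(\nu)$,*
$$\operatorname{TV}(u)=\sup_{\mathbf\Psi\in\mathfrak P^2}\int\operatorname{grad}u\cdot f_{\mathbf\Psi}\,d(\nu\otimes\nu)=\sup_{\mathbf\Psi\in\mathfrak P^2}\Big(-\int u\operatorname{div}f_{\mathbf\Psi}\,d\nu\Big).$$

**(d)** *Let $u\in L^\infty(\nu)$ and $p\in L^\infty(\nu)^*$. Then $p\in\partial\operatorname{TV}(u)$ if and only if $p(u)=\operatorname{TV}(u)$ and there is a net $(\mathbf\Psi_\alpha)$ in $\mathfrak P^2$ such that*
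$$-\int v\operatorname{div}f_{\mathbf\Psi_\alpha}\,d\nu\longrightarrow p(v)\qquad\text{for all }v\in L^\infty(\nu).$$

For unbounded $u$, part (a) needs a convention, since its integrals can have the form $\infty-\infty$. We read each of them as the upper limit of the same integral for the truncations $u_k=\max(-k,\min(u,k))$. This equals the Lebesgue integral whenever the latter exists in $[-\infty,\infty]$; see the end of Section 4.

## 2. Previous work and what is new

Parts (a)–(d) are Theorems 2, 3, 5 and 6 of Bungert and Schmitt [BS], who assume in (b) that $X$ is compact. To my knowledge, theirs is the only previous proof of these four statements. It runs as follows.

- For (a), they prove that $x\mapsto\mathcal P(K(x))$ is a weakly measurable correspondence. They then apply Prokhorov's theorem and the measurable maximum theorem.
- For (b), they combine (a) with biconjugation. This requires the set of divergences to be closed, which they prove using Prokhorov's theorem, disintegration and an analysis of supports.
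- For (c), they give a separate construction of nearly optimal densities. Part (d) follows by biconjugation in the weak-* topology.

Formulas related to (a), in terms of $\infty$-Wasserstein balls, were obtained earlier by Pydi and Jog [PJ], using measurable selections and capacities, and by Frank and Niles-Weed [FN, Lemma 3].

**The new proof reverses this order.** We first show, in both settings at once, that every subgradient comes from two linear operators dominated by $M$ (Lemma 1). On continuous functions such an operator is a random walk (Lemma 2). On $L^\infty$ it is the limit of an explicit net in $\mathfrak P$ (Lemma 3). The dual formulas then follow because subgradients exist. Thus no maximizer has to be selected and no set has to be proved closed. The extension of (b) to proper spaces and the corollary in Section 6 are by-products.

The techniques are classical. Lemma 1 uses the argument behind Strassen's theorem on integrals of sublinear functionals [S, Theorem 1]; see [KK] for operator versions. We stop that argument before the step that needs separability, so it also applies to $L^\infty$. Lemma 2 follows the usual construction of regular conditional probabilities. Lemma 3 adapts approximation along finite partitions so that the ball constraint holds exactly.

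None of the cited results is used below. We use the Hahn–Banach extension theorem, the Radon–Nikodym theorem, the Riesz representation theorem, and elementary topology and integration.

## 3. Subgradients come from local averages

Let $V$ be any linear subspace of $C_b(X)$ in the continuous setting, and let $V=L^\infty(\nu)$ in the bounded setting. We first check that
$$M:V\to L^\infty(\rho)\ \text{ is well defined and sublinear, with }\ |Mv|\le\|v\|_\infty. \tag{1}$$

In the continuous setting only measurability needs comment, and it holds for every continuous $v$. If $K(x)=\{y:d(x,y)\le\varepsilon\}$, properness gives $\{Mv\ge c\}=\{x:\operatorname{dist}(x,\{v\ge c\})\le\varepsilon\}$, which is closed. If $K(x)$ is the closure of $B(x)$, then $\{Mv>c\}=\bigcup_{v(y)>c}B(y)$, which is open.

In the bounded setting, use $\sigma$-finiteness to fix a Borel function $g>0$ with $\int g\,d\nu<\infty$. For Borel sets $A$, put
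$$b_A(x)=\int_{A\cap B(x)}g\,d\nu .$$
By Fatou's lemma $b_A$ is lower semicontinuous, so $\{Mv>c\}=\{b_{\{v>c\}}>0\}$ is open. The set $\{b_X=0\}$ is covered by $\nu$-null open balls, hence by countably many of them, so it is $\rho$-null. Outside this set, sublinearity and the bound in (1) are immediate.

Call a linear map $T:V\to L^\infty(\rho_i)$ a **local average** for $\rho_i$ if, for each $v\in V$,
$$-M(-v)\le Tv\le Mv\qquad\rho_i\text{-a.e.} \tag{2}$$
Such a map has norm at most $1$. For a pair $\mathbf T=(T_0,T_1)$ of local averages for $\rho_0$ and $\rho_1$, put
$$\Lambda_{\mathbf T}(v)=\frac1\varepsilon\int(T_0v-v)\,d\rho_0-\frac1\varepsilon\int(T_1v-v)\,d\rho_1 .$$
Then
$$\operatorname{TV}(v)-\Lambda_{\mathbf T}(v)=\frac1\varepsilon\int(Mv-T_0v)\,d\rho_0+\frac1\varepsilon\int\big(M(-v)+T_1v\big)\,d\rho_1 . \tag{3}$$
Both integrands are nonnegative, so $\Lambda_{\mathbf T}\le\operatorname{TV}$.

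Each $m\in\mathfrak M$ and each $\Psi\in\mathfrak P$ acts as a local average, by
$$mv(x)=\int v\,dm_x,\qquad \Psi v(x)=\int\Psi(x,y)v(y)\,d\nu(y).$$
For $v\in V$, the definitions and Fubini's theorem give
$$\begin{aligned}
\Lambda_{\mathbf m}(v)&=\int\operatorname{grad}v\,d\gamma_{\mathbf m}=-\int v\,d\operatorname{div}\gamma_{\mathbf m},\\
\Lambda_{\mathbf\Psi}(v)&=\int\operatorname{grad}v\cdot f_{\mathbf\Psi}\,d(\nu\otimes\nu)=-\int v\operatorname{div}f_{\mathbf\Psi}\,d\nu .
\end{aligned}\tag{4}$$

By (1), $\operatorname{TV}$ is sublinear and bounded by a multiple of the norm. Hence, for a linear functional $p$ on $V$,
$$p\in\partial\operatorname{TV}(u)\iff p\le\operatorname{TV}\ \text{ and }\ p(u)=\operatorname{TV}(u). \tag{5}$$
For the forward implication, test the subgradient inequality at $v=0$ and $v=2u$. The converse is immediate. Extending $tu\mapsto t\operatorname{TV}(u)$ from $\mathbb Ru$ by Hahn–Banach shows that **$\partial\operatorname{TV}(u)$ is never empty**.

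**Lemma 1.** *Every linear functional $p\le\operatorname{TV}$ on $V$ equals $\Lambda_{\mathbf T}$ for some pair $\mathbf T$ of local averages.*

*Proof.* Write $1_A\otimes v$ for the map $X\to V$ that equals $v$ on $A$ and $0$ elsewhere. Let $S$ be the vector space of maps $F=\sum_k1_{A_k}\otimes v_k$, where $(A_k)$ is a finite Borel partition of $X$. Put
$$H_i(F)=\sum_k\int_{A_k}Mv_k\,d\rho_i\qquad(i=0,1).$$
Passing to common refinements shows that $H_i$ is well defined and sublinear.

The hypothesis $p\le\operatorname{TV}$ says exactly that the linear functional
$$(1_X\otimes v,\,-1_X\otimes v)\longmapsto\varepsilon p(v)+\int v\,d\rho_0-\int v\,d\rho_1,$$
defined on a subspace of $S\times S$, is dominated by $H_0(F_0)+H_1(F_1)$. By Hahn–Banach it has a dominated linear extension to $S\times S$, which we write as $L_0(F_0)+L_1(F_1)$. Setting one argument to zero gives $L_i\le H_i$. In particular,
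$$-\int_AM(-v)\,d\rho_i\le L_i(1_A\otimes v)\le\int_AMv\,d\rho_i . \tag{6}$$

The set function $A\mapsto L_i(1_A\otimes v)$ is finitely additive, and its absolute value is at most $\|v\|_\infty\rho_i(A)$. It is therefore countably additive and has a Radon–Nikodym density $T_iv\in L^\infty(\rho_i)$. Uniqueness of densities makes $T_i$ linear, and (6) gives (2). Finally, taking $A=X$,
$$\varepsilon p(v)+\int v\,d\rho_0-\int v\,d\rho_1=\int T_0v\,d\rho_0-\int T_1v\,d\rho_1 .$$
This says that $p=\Lambda_{\mathbf T}$. ∎

## 4. The continuous setting

Since $X$ is proper, each $K(x)$ is compact and $C_0(X)$ is separable.

**Lemma 2.** *Let $V$ be separable, with $C_0(X)\subset V\subset C_b(X)$. Every local average $T:V\to L^\infty(\rho_i)$ is given by a walk $m\in\mathfrak M$.*

*Proof.* Choose a countable dense $\mathbb Q$-linear subspace $V_0\subset V$, and a Borel representative of $Tv$ for each $v\in V_0$. By countability there is one Borel $\rho_i$-null set $N$ such that, for $x\notin N$, the map $t_x(v)=Tv(x)$ is $\mathbb Q$-linear on $V_0$ and satisfies
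$$\min_{K(x)}v\le t_x(v)\le\max_{K(x)}v .$$
By continuity, $t_x$ extends to a linear functional on $V$ with the same bounds. The bounds show that $t_x(v)$ depends only on $v|_{K(x)}$. By Tietze's theorem, every continuous function on $K(x)$ is the restriction of a function in $C_0(X)$. So $t_x$ is a positive functional on $C(K(x))$ with $t_x(1)=1$. By the Riesz theorem it is integration against a probability measure $m_x$ on $K(x)$.

For $x\in N$, put $m_x=\delta_x$. Every $m_x$ is now carried by the compact set $K(x)$, and so has finite first moment.

For $v\in V_0$, the function $x\mapsto\int v\,dm_x$ is Borel and represents $Tv$. By uniform approximation the same holds for every $v\in V$. The indicator of an open set $A$ is an increasing limit of nonnegative functions in $C_0(X)$, so $x\mapsto m_x(A)$ is Borel. The $\pi$–$\lambda$ theorem extends this to all Borel sets. ∎

**Proof of (b).** Take $V=C_0(X)$. By (3) and Lemmas 1 and 2, the linear functionals $p\le\operatorname{TV}$ are exactly the $\Lambda_{\mathbf m}$ with $\mathbf m\in\mathfrak M^2$. Now apply (4) and (5). ∎

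**Proof of (a).** Put $w=\arctan u$ and $V=C_0(X)+\mathbb Rw$. Apply Lemmas 1 and 2 to any subgradient at $w$. This gives $\mathbf m\in\mathfrak M^2$ with $\Lambda_{\mathbf m}(w)=\operatorname{TV}(w)$.

By (3), $m^0_x$ is concentrated on the maximizers of $w$ in $K(x)$ for $\rho_0$-a.e. $x$. Likewise, $m^1_x$ is concentrated on the minimizers for $\rho_1$-a.e. $x$. These points also maximize, respectively minimize, $u$ and every truncation $u_k$. Applying (3) on $C_b(X)$ gives
$$\Lambda_{\mathbf m'}(u_k)\le\operatorname{TV}(u_k)=\Lambda_{\mathbf m}(u_k)\qquad\text{for all }k\text{ and all }\mathbf m'\in\mathfrak M^2. \tag{7}$$
If $u$ is bounded, then $u_k=u$ for large $k$, and (4) finishes the proof.

For unbounded $u$, note that for real numbers $s\le t$, the difference $t_k-s_k$ of their truncations is nonnegative and increases to $t-s$. Also $M(\pm u_k)=(M(\pm u))_k$ and $M(\pm u)\ge\pm u$. Monotone convergence therefore gives $\operatorname{TV}(u_k)\uparrow\operatorname{TV}(u)\in[0,\infty]$. Letting $k\to\infty$ in (7) proves (a).

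The same observation gives $u_k^\pm\uparrow u^\pm$ and $(\operatorname{grad}u_k)^\pm\uparrow(\operatorname{grad}u)^\pm$. So the truncated integrals converge to the Lebesgue integrals whenever these exist, as claimed in Section 1. ∎

## 5. The bounded setting

Direct the finite Borel partitions $\pi$ of $X$ by refinement.

**Lemma 3.** *For every local average $T:L^\infty(\nu)\to L^\infty(\rho_i)$ there is a net $(\Psi_\pi)$ in $\mathfrak P$ such that $\Psi_\pi v\to Tv$ in the norm of $L^\infty(\rho_i)$, for every $v\in L^\infty(\nu)$.*

*Proof.* Fix $\pi$. For $A\in\pi$, let $a_A$ be a Borel representative of $T1_A$. By (2), outside a Borel $\rho_i$-null set,
$$a_A\ge0,\qquad\sum_{A\in\pi}a_A=1,\qquad a_A=0\ \text{ wherever }b_A=0. \tag{8}$$
On that null set, redefine $a_A=b_A/b_X$. Here and below, a quotient with zero denominator is $0$. Then (8) holds wherever $b_X>0$, hence $\rho$-a.e.

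Now spread the mass $a_A(x)$ over $A\cap B(x)$:
$$\Psi_\pi(x,y)=\sum_{A\in\pi}\frac{a_A(x)}{b_A(x)}\,1_{A\cap B(x)}(y)\,g(y).$$
This function is nonnegative and vanishes for $y\notin B(x)$. It is jointly measurable because $X$ is separable. By (8),
$$\int_A\Psi_\pi(x,y)\,d\nu(y)=a_A(x)\qquad(A\in\pi)$$
for $\rho$-a.e. $x$. Hence $\Psi_\pi\in\mathfrak P$, and $\Psi_\pi s=Ts$ in $L^\infty(\rho_i)$ whenever $s$ is constant on each cell of $\pi$.

Given $v$ and $\delta>0$, choose a simple function $s$ with $\|v-s\|_\infty\le\delta$. Both $\Psi_\pi$ and $T$ have norm at most $1$. So $\|\Psi_\pi v-Tv\|_{L^\infty(\rho_i)}\le2\delta$ for every $\pi$ that refines the partition into level sets of $s$. ∎

**Proof of (d).** Let $p\in\partial\operatorname{TV}(u)$. By (5) and Lemma 1, $p(u)=\operatorname{TV}(u)$ and $p=\Lambda_{\mathbf T}$. Applying Lemma 3 to $T_0$ and $T_1$ gives a net with $\Lambda_{\mathbf\Psi_\pi}(v)\to p(v)$ for all $v$. By (4), this is the required net.

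Conversely, by (3), a pointwise limit $p$ of functionals $\Lambda_{\mathbf\Psi_\alpha}$ satisfies $p\le\operatorname{TV}$. If also $p(u)=\operatorname{TV}(u)$, then $p\in\partial\operatorname{TV}(u)$ by (5). ∎

**Proof of (c).** By (3), $\Lambda_{\mathbf\Psi}(u)\le\operatorname{TV}(u)$ for all $\mathbf\Psi\in\mathfrak P^2$. Applying (d) to any subgradient at $u$ gives a net with $\Lambda_{\mathbf\Psi_\alpha}(u)\to\operatorname{TV}(u)$. Now use (4). ∎

This completes the proof of the theorem.

## 6. Two by-products

**The one-sided formulas.** Theorems 1 and 4 of [BS] dualize $\int Mu\,d\rho_0$ and $-\int M(-u)\,d\rho_1$ separately. They follow from the same proofs. The walks found in (a) satisfy $m^0u=Mu$ $\rho_0$-a.e. and $m^1u=-M(-u)$ $\rho_1$-a.e. Along the net used in (c), each of the two nonnegative terms in (3) tends to zero.

**Subgradients on $L^\infty$ without limits.** Bungert and Schmitt conjecture that these are divergences of finitely additive random walks [BS, Remark 3.16]. Lemma 1 gives an almost-everywhere form of this statement.

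Call a finitely additive map $A\mapsto a_A$ from Borel sets to $L^\infty(\rho_i)$ a *finitely additive walk* for $\rho_i$ if $a_A\ge0$, $a_X=1$, and $a_A=0$ a.e. on $\{x:\nu(A\cap B(x))=0\}$.

**Corollary.** *Let $u\in L^\infty(\nu)$ and $p\in L^\infty(\nu)^*$. Then $p\in\partial\operatorname{TV}(u)$ if and only if $p(u)=\operatorname{TV}(u)$ and there are finitely additive walks $a^0,a^1$ for $\rho_0,\rho_1$ such that*
$$p(1_A)=\frac1\varepsilon\int(a^0_A-1_A)\,d\rho_0-\frac1\varepsilon\int(a^1_A-1_A)\,d\rho_1\qquad\text{for all Borel }A.$$

*Proof.* For necessity, take $a^i_A=T_i1_A$ from Lemma 1.

For sufficiency, let $s=\sum_{A\in\pi}c_A1_A$ for a finite Borel partition $\pi$. For $\rho_i$-a.e. $x$, the sum $\sum_Ac_Aa^i_A(x)$ is a convex combination of those $c_A$ with $\nu(A\cap B(x))>0$. It therefore lies between $-M(-s)(x)$ and $Ms(x)$, which gives $p(s)\le\operatorname{TV}(s)$. Simple functions are dense and both sides are continuous, so $p\le\operatorname{TV}$. Now apply (5). ∎

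In the definition of a finitely additive walk, the exceptional null sets may depend on the sets involved. We do not claim that representatives can be chosen so that $A\mapsto a_A(x)$ is a finitely additive probability on $B(x)$ for almost every fixed $x$.
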